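\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tail entropy of analytic maps]{An elementary proof of the uniform tail entropy bound for analytic maps, with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao proved that the $\eps$-tail entropy of a real analytic self-map $f$ of a compact manifold is at most $C(f)a(\eps)$, where $a(\eps)\to0$ as $\eps\to0$ and the function $a$ depends only on the dimension. We give a short self-contained proof that uses only Cauchy's estimates and linear algebra. It gives the rate $1/|\log\eps|$, which is optimal and improves the previously known rate $\log|\log\eps|/|\log\eps|$.
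\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact manifold of dimension $m\ge1$ with a Riemannian distance $d$, and let $f\colon M\to M$ be continuous. Put $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$. For $E\subset M$, let $r_n(E,\delta)$ be the least cardinality of a set $S\subset E$ such that every point of $E$ is at $d_n$-distance at most $\delta$ from a point of $S$. The entropy of $E$ is
\[
h(f,E)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log r_n(E,\delta),
\]
and $h(f)=h(f,M)$. Following Bowen \cite{Bow}, the \emph{$\eps$-tail entropy} is
\[
h^*(f,\eps)=\sup_{x\in M}h\bigl(f,B_\infty(x,\eps)\bigr),
\]
where $B_\infty(x,\eps)=\{y\in M: d(f^nx,f^ny)<\eps\text{ for all }n\ge0\}$.

\begin{theorem}\label{main}
Let $a(t)=1/\log(2+1/t)$. For every real analytic self-map $f$ of a compact real analytic manifold $M$ there is a constant $C(f)$ such that
\[
h^*(f,\eps)\le C(f)\,a(\eps)\qquad\text{for all }\eps>0 .
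\]
The constant depends on $f$ only through the radius and the bound of the holomorphic extensions of $f$ in a fixed finite atlas.
\end{theorem}

\subsection*{Previous results}
Building on work of Yomdin \cite{Y87} and Gromov \cite{Gro}, Buzzi \cite{Buz} proved that $h^*(f,\eps)\to0$ as $\eps\to0$ for every $C^\infty$ map. For analytic maps the following was known about the rate.

\begin{itemize}
\item Yomdin \cite{Y91} obtained the rate $\log|\log\eps|/|\log\eps|$ for the local growth of curves on surfaces. He conjectured the analogous bound in all dimensions.
\item Liao \cite[Theorem A]{Liao} proved Theorem~\ref{main} with a non-explicit function $a$ that tends to $0$ at $0$ and depends on $\dim M$.
\item Burguet, Liao and Yang \cite{BLY} gave rates for ultradifferentiable maps, expressed through the constants in the Yomdin--Gromov algebraic lemma. For sufficiently smooth multimodal interval maps they obtained the rate $1/|\log\eps|$ and showed that it is sharp. They asked whether this rate holds for polynomial maps in higher dimensions \cite[end of \S2.4]{BLY}.
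\item Binyamini and Novikov \cite[Theorem 5]{BN19} developed the theory of complex cells to get polynomial bounds in the algebraic lemma. Together with \cite{BLY}, this gives $h^*(f,\eps)=O(\log|\log\eps|/|\log\eps|)$ in every dimension. This is the best general bound I know of.
\end{itemize}

All these proofs in arbitrary dimension rest on the algebraic lemma, a theorem on smooth parametrization of semialgebraic sets (see \cite{Gro,Bur,PW} and the streamlined proof in \cite{BN21}). They then need an inductive reparametrization of dynamical balls, with estimates for the higher derivatives of iterates. Luo and Yang \cite{LY} recently obtained local entropy estimates without Yomdin's theory. Their results concern the class $C^{1,\alpha}$, in which $h^*(f,\eps)$ need not tend to zero.

\subsection*{What is new}
First, the proof is elementary, and all of it is in Sections~\ref{lemmas} and~\ref{proof}. It uses no semialgebraic geometry, no reparametrization and no derivatives of iterates. Second, it removes the factor $\log|\log\eps|$ from the best known bound. The resulting rate is optimal in every dimension, and it answers the question of \cite{BLY} affirmatively. (The rate $\log|\log\eps|/|\log\eps|$ is described as essentially sharp in \cite{BN19}, but for a class of maps larger than the analytic class. The results of \cite{Y91,BLY,BN19} also cover local volume growth, which we do not treat.)

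Here is the idea. On $B_\infty(x,\eps)$ we approximate $f^n$ by polynomials of degree $D$, with error $\Lambda^nD^{-s}$, for all $D$ at once. To pass from $n$ to $n+1$ without raising the degree, we substitute into the $k$-th Taylor term of $f$ an approximation of degree $D/k$. That approximation is less accurate by a factor $k^s$. But the $k$-th term has Lipschitz constant of order $\eps^{k-1}$, which pays for the loss even when $s$ is about $\log_2(1/\eps)$. So orbits of length $n$ are described, to any fixed precision, by polynomials of degree $D\approx\Lambda^{n/s}$ in $m$ variables. A dimension count shows that there are then at most about $D^m$ distinguishable orbits.

Localizing along an orbit and approximating by polynomials are ideas of Yomdin \cite{Y87}. Measuring regularity by the rate of polynomial approximation goes back to Jackson and Bernstein. Bounds like Lemma~\ref{count} are known by methods of real algebraic geometry \cite{YC,ZK}; our proof of it is an instance of the linear algebra method of combinatorics, as in \cite{Koo,Alon}. The ingredient that appears to be new is Lemma~\ref{approx}.

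\section{Two lemmas on polynomials}\label{lemmas}

We write $|\cdot|$ for the maximum norm and $|\cdot|_2$ for the Euclidean norm. Lipschitz constants in $\R^m$ refer to the maximum norm. For a map $u\colon E\to\R^m$ we put $\|u\|=\sup_E|u|$. The degree of a polynomial map is the largest total degree of its components, and the zero map has degree $0$. Upper bounds for degrees need not be integers.

\begin{lemma}[Approximation]\label{approx}
Let $\eta,s>0$ and $\Lambda\ge1$. Let $E$ be a set, and let $u_0,u_1,\dots\colon E\to\R^m$ satisfy
\[
\|u_n\|\le\eta,\qquad u_{n+1}=\sum_{k\ge1}A_{n,k}\circ u_n .
\]
Suppose that each $A_{n,k}\colon\R^m\to\R^m$ is a polynomial map of degree at most $k$ that vanishes at $0$ and is $\ell_k$-Lipschitz on $\{|z|\le2\eta\}$, where
\[
\sum_{k\ge1}k^s\ell_k\le\Lambda .
\]
Then for every $n\ge0$ and every real $D>0$ there is a polynomial map $P\colon\R^m\to\R^m$ of degree at most $D$ such that
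\[
\|u_n-P\circ u_0\|\le\eta\Lambda^nD^{-s}.
\]
\end{lemma}

\begin{proof}
For $n=0$, take $P(z)=z$ if $D\ge1$ and $P=0$ if $D<1$.

Assume the statement for $n$, and fix $D>0$. For each $k\ge1$ choose $P_k$ of degree at most $D/k$ with
\[
\|u_n-P_k\circ u_0\|\le\eta\Lambda^n(k/D)^s .
\]
Whenever the right side is at least $\eta$, we may and do choose $P_k=0$. Then $P_k=0$ for all large $k$. Moreover $\|u_n-P_k\circ u_0\|\le\eta$ for every $k$, so $\|P_k\circ u_0\|\le2\eta$. Hence
\[
P=\sum_{k\ge1}A_{n,k}\circ P_k
\]
is a finite sum, has degree at most $D$, and satisfies
\[
\|u_{n+1}-P\circ u_0\|
\le\sum_{k\ge1}\ell_k\|u_n-P_k\circ u_0\|
\le\eta\Lambda^nD^{-s}\sum_{k\ge1}k^s\ell_k
\le\eta\Lambda^{n+1}D^{-s}.\qedhere
\]
\end{proof}

\begin{lemma}[Counting]\label{count}
Let $0<\gamma\le1$ and $c=\lceil4\gamma^{-2}\log(3/\gamma)\rceil$. Let $P\colon\R^m\to\R^q$ be a polynomial map of degree at most $D$, where $D\ge1$. Suppose that $z_1,\dots,z_N\in\R^m$ satisfy
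\[
|P(z_i)|\le1\ \text{ for all }i,\qquad |P(z_i)-P(z_j)|>\gamma\ \text{ for }i\ne j .
\]
Then $N\le(3cq^2D)^m$.
\end{lemma}

\begin{proof}
The cube $[-1,1]^q$ is covered by at most $(3/\gamma)^q$ cubes of side $\gamma$, so $N\le(3/\gamma)^q$. Consider the polynomials
\[
Q_i(z)=\Bigl(1-\frac{|P(z)-P(z_i)|_2^2}{4q}\Bigr)^{cq^2},\qquad 1\le i\le N .
\]
We have $Q_i(z_i)=1$. For $j\ne i$ we have $\gamma^2\le|P(z_j)-P(z_i)|_2^2\le4q$, and therefore
\[
0\le Q_i(z_j)\le e^{-cq\gamma^2/4}\le(\gamma/3)^q\le1/N .
\]
So the matrix $(Q_i(z_j))$ is strictly diagonally dominant, hence invertible, and the $Q_i$ are linearly independent. They are polynomials in $m$ variables of degree at most $2cq^2D$. Thus $N\le(2cq^2D+1)^m\le(3cq^2D)^m$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Step 1. Local coordinates}
Choose finitely many analytic charts $\psi_i\colon U_i\to\R^m$ and compact sets $C_i\subset U_i$ that cover $M$. For each $x\in M$ pick $i$ with $x\in C_i$, and put $\phi_x=\psi_i-\psi_i(x)$. By compactness there are $r>0$ and $b\ge1$ such that every $\phi_x$ is defined and $b$-bi-Lipschitz on the ball $B(x,r)$.

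Let $F_x=\phi_{fx}\circ f\circ\phi_x^{-1}$, so that $F_x(0)=0$. Up to translations, $F_x$ is one of the finitely many analytic maps $\psi_j\circ f\circ\psi_i^{-1}$, centred at a point of the compact subset $\psi_i(C_i\cap f^{-1}C_j)$ of its domain. Hence there are constants $0<\rho\le1\le B$, independent of $x$, such that $F_x$ is defined on the real cube $\{|z|<\rho\}$ and extends from it to a holomorphic map on $\{z\in\C^m:|z|<\rho\}$ bounded by $B$. Write its Taylor series as
\[
F_x(z)=\sum_{k\ge1}F_{x,k}(z)\qquad(|z|<\rho),
\]
with $F_{x,k}$ homogeneous of degree $k$.

By Cauchy's estimates, the coefficients of $F_{x,k}$ have modulus at most $B\rho^{-k}$. There are at most $m^k$ monomials of degree $k$, and each is $kt^{k-1}$-Lipschitz on $\{|z|\le t\}$. So, with $K=mB/\rho\ge1$,
\begin{equation}\label{lip}
F_{x,k}\ \text{ is }\ kK^kt^{k-1}\text{-Lipschitz on }\{|z|\le t\}.
\end{equation}

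\subsection*{Step 2. Approximation on a dynamical ball}
Let $0<\eps<\eps_0:=\min\{r,1/(8bK)\}$, and put
\[
\eta=b\eps,\qquad s=\log_2\frac1{8K\eta}>0,\qquad \Lambda=2K .
\]
Note that $\eta<\rho/8\le1/8$. Fix $x\in M$, let $E=B_\infty(x,\eps)$, and define
\[
u_n(y)=\phi_{f^nx}(f^ny)\qquad(y\in E,\ n\ge0).
\]
Then $\|u_n\|\le\eta$ and $u_{n+1}=F_{f^nx}\circ u_n=\sum_kA_{n,k}\circ u_n$, where $A_{n,k}=F_{f^nx,k}$. By \eqref{lip} we can take $\ell_k=kK^k(2\eta)^{k-1}$. Since $k\le2^{k-1}$,
\[
\sum_{k\ge1}k^s\ell_k
\le K\sum_{k\ge1}\bigl(2^{s+1}\cdot2K\eta\bigr)^{k-1}
=K\sum_{k\ge1}2^{1-k}=\Lambda .
\]
Thus the hypotheses of Lemma~\ref{approx} hold.

\subsection*{Step 3. Counting orbits}
Fix $0<\delta<\eps$, and put $\gamma=\delta/(3b)\le\eta$. Given $n\ge1$, let
\[
D=(\eta\Lambda^n/\gamma)^{1/s}\ge1 .
\]
By Lemma~\ref{approx} there are polynomial maps $P_0,\dots,P_{n-1}$ of degree at most $D$ with $\|u_i-P_i\circ u_0\|\le\gamma$. Let $P=(P_0,\dots,P_{n-1})\colon\R^m\to\R^{mn}$. For $y\in E$ we have $|P(u_0(y))|\le\eta+\gamma\le1$.

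If $y,y'\in E$ and $d_n(y,y')>\delta$, then $|u_i(y)-u_i(y')|>\delta/b=3\gamma$ for some $i<n$. Consequently
\[
|P(u_0(y))-P(u_0(y'))|>\gamma .
\]
By Lemma~\ref{count} with $q=mn$, a subset of $E$ whose points have pairwise $d_n$-distances greater than $\delta$ has at most $(3cm^2n^2D)^m$ elements. Every point of $E$ is within $d_n$-distance $\delta$ of a maximal such subset. Therefore
\[
r_n(E,\delta)\le C'n^{2m}\Lambda^{mn/s},
\]
where $C'$ does not depend on $n$. Letting $n\to\infty$, then $\delta\to0$, and taking the supremum over $x$, we obtain
\begin{equation}\label{general}
h^*(f,\eps)\le\frac{m\log\Lambda}{s}.
\end{equation}

\subsection*{Step 4. Conclusion}
With our values of $s$ and $\Lambda$, \eqref{general} reads
\begin{equation}\label{explicit}
h^*(f,\eps)\le\frac{m\,\log2\,\log(2K)}{\log\bigl(1/(8bK\eps)\bigr)}\qquad(0<\eps<\eps_0).
\end{equation}
On $(0,\eps_0/2]$ the ratio of the right side to $a(\eps)$ is bounded, because it is continuous and has a finite limit at $0$.

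For $\eps>\eps_0/2$ we have $a(\eps)\ge a(\eps_0/2)>0$, so it suffices to bound $h^*(f,\eps)$ by a constant. By \eqref{lip} with $k=1$, we have $\|Df\|_\infty\le L:=b^2K$. A $\delta L^{-n}$-dense subset of $M$ is $\delta$-dense for $d_n$, and for fixed $\delta$ it can be chosen with $O(L^{mn})$ points. This gives the usual bound $h^*(f,\eps)\le h(f)\le m\log L$.

The resulting constant $C(f)$ depends only on $m,r,b$ and $K=mB/\rho$. This proves Theorem~\ref{main}.\qed

\section{Complements}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection*{Consequences}
The constant $C(f)$ is uniform over any family of maps with common $\rho$ and $B$. This is the local uniformity noted in \cite{Liao}.

Let $h(f,\eps)=\limsup_n\frac1n\log r_n(M,\eps)$. Bowen's inequality $h(f)-h(f,\eps)\le h^*(f,\eps)$ \cite[Theorem 2.4]{Bow} gives Liao's corollary with an explicit rate:
\[
h(f)-h(f,\eps)\le\frac{C(f)}{\log(2+1/\eps)} .
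\]

Finally, let $X\subset\R^m$ be compact, and let $f$ be analytic near $X$ with $f(X)\subset X$. Steps 1--3 apply to $f|_X$ with the charts $\phi_x(y)=y-x$, so \eqref{explicit} holds for $f|_X$. In particular, polynomial maps on compact invariant sets have tail entropy $O(1/|\log\eps|)$ in every dimension, as asked in \cite{BLY}.

\subsection*{The rate is optimal}
The following is the quadratic example of \cite[\S2.3]{BLY}, placed on a closed manifold. It shows that in each dimension, any function $a$ for which Liao's theorem holds is at least a positive multiple of $1/|\log t|$ for small $t$.

\begin{proposition}
For every $m\ge1$ there is an analytic self-map $f$ of the $m$-torus with $\liminf_{\eps\to0}|\log\eps|\,h^*(f,\eps)\ge(\log2)^2$.
\end{proposition}

\begin{proof}
By taking a product with the identity, we may assume $m=1$. The map $f(x)=2x^2-1$ is analytic on the circle $\R\cup\{\infty\}$, to which we give the metric $|dx|/(1+x^2)$. The $\pi$-Lipschitz homeomorphism $\chi(t)=\cos\pi t$ conjugates the tent map $\tau(t)=1-|1-2t|$ on $[0,1]$ to $f|_{[-1,1]}$.

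Fix $p\ge2$, and put
\[
J=[\tfrac12-2^{-p},\tfrac12+2^{-p}],\qquad X=\{t:\tau^{jp}(t)\in J\text{ for all }j\ge0\}.
\]
For $t\in J$ and $v=|t-\frac12|$ we have $\tau(t)=1-2v$ and $\tau^i(t)=2^iv$ for $2\le i\le p$. So $J\cap\tau^{-p}J$ consists of two disjoint closed intervals, each mapped affinely onto $J$ by $\tau^p$. Thus $\tau^p|_X$ is conjugate to the full shift on two symbols, and $h(f,\chi(X))\ge(\log2)/p$.

For $t\in X$ we have $v\in2^{-p}J$. The formulas above then show that $\tau^i(X)$ has diameter at most $2^{1-p}$ for $0\le i\le p$. Since $\tau^p(X)\subset X$, this holds for all $i$. Hence $\chi(X)\subset B_\infty(x,\eps)$ for any $x\in\chi(X)$, provided that $\pi2^{1-p}<\eps$. The least such $p$ is $|\log\eps|/\log2+O(1)$.
\end{proof}

\subsection*{Smooth maps}
The same two lemmas also prove Buzzi's theorem without the algebraic lemma. One only replaces Taylor series by Chebyshev series.

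\begin{proposition}[Buzzi \cite{Buz}]
If $f$ is a $C^\infty$ self-map of a compact manifold, then $h^*(f,\eps)\to0$ as $\eps\to0$.
\end{proposition}

\begin{proof}
Use smooth charts in Step 1. The maps $F_x$ are defined on a common cube about $0$, on which their derivatives of each order are bounded uniformly in $x$. Write $F_x(z)=DF_x(0)z+R_x(z)$, and let $H=\sup_x\|DF_x(0)\|$. Fix $s>0$ and an integer $\nu>s+m+2$. Let $\eps$ be small and $\eta=b\eps$. The implied constants below do not depend on $x$, $\eta$ or $k$.

On $\{|z|\le2\eta\}$ we have $R_x=O(\eta^2)$ and $DR_x=O(\eta)$. By the chain rule,
\[
g(\theta)=R_x(2\eta\cos\theta_1,\dots,2\eta\cos\theta_m)
\]
has $C^\nu$ norm $O(\eta^2)$. This map is periodic and even in each variable, so $g(\theta)=\sum_\alpha c_\alpha\prod_i\cos(\alpha_i\theta_i)$, summed over multi-indices $\alpha$. Integrating by parts $\nu$ times in the variable with the largest $\alpha_i$ gives $c_\alpha=O(\eta^2k^{-\nu})$ when $\alpha_1+\dots+\alpha_m=k\ge1$.

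Let $T_j$ be the Chebyshev polynomial defined by $T_j(\cos\theta)=\cos j\theta$, and put $T_\alpha(z)=\prod_iT_{\alpha_i}(z_i)$. Since $R_x(0)=0$,
\[
R_x(z)=\sum_{\alpha\ne0}c_\alpha\Bigl(T_\alpha\bigl(\tfrac{z}{2\eta}\bigr)-T_\alpha(0)\Bigr)\qquad(|z|\le2\eta).
\]
On $[-1,1]$ we have $|T_j|\le1$ and $|T_j'|\le j^2$. So the $O(k^{m-1})$ terms with $\alpha_1+\dots+\alpha_m=k$ add up to a polynomial map of degree at most $k$ that vanishes at $0$ and is $O(\eta k^{m+1-\nu})$-Lipschitz on $\{|z|\le2\eta\}$.

Add $DF_x(0)$ to the term with $k=1$. For the maps $u_n$ defined in Step 2, this gives a decomposition as in Lemma~\ref{approx} with $\sum_kk^s\ell_k\le H+O(\eta)$. For small $\eps$ we can therefore take $\Lambda=H+1$, and Step 3 gives $h^*(f,\eps)\le m\log(H+1)/s$. Since $s$ was arbitrary, the proposition follows.
\end{proof}

\end{document}
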